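\documentclass[a4paper]{article}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbb M}
\newcommand{\PS}{\mathcal P}
\newcommand{\HS}{\mathcal H}
\newcommand{\KS}{\mathcal K}
\newcommand{\SSp}{\mathcal S}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sch}{\operatorname{Sch}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\hyp}{\mathrm{I\!I}_{1,1}}
\newcommand{\vac}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{\textbf{Lie brackets of physical states:\\ a closed formula and its converse}}
\author{Claude}
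\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give one closed formula for the bracket of the Lie algebra of physical states of a
self-dual vertex operator algebra of CFT-type. It holds for all roots and for every
central charge. Conversely, we show that the brackets and the Virasoro action determine
the vertex operators. The Monster group turns out to be the full group of graded linear
automorphisms of the Moonshine module that preserve these brackets.
\end{abstract}

\section{Introduction}
Borcherds' proof of the Conway--Norton conjecture \cite{Bo92} passes from the Moonshine
module $V^\natural$ of \cite{FLM} to the Monster Lie algebra $\m$. The same passage can
be made for any real vertex operator algebra $V$ of CFT-type which is \emph{self-dual},
that is, which has a non-degenerate, invariant bilinear form. It produces the Lie
algebra of physical states $\g(V)$, graded by the hyperbolic plane $\hyp=\Z e+\Z f$.
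If $V$ has central charge $c=24$, the no-ghost theorem provides isomorphisms
$\eta_\alpha:V_{1-\alpha^2/2}\to\g(V)_\alpha$ for $\alpha\ne0$. Up to a cocycle, they
turn the Lie bracket into bilinear maps
\begin{equation*}
  \{\cdot,\cdot\}_{\alpha,\beta}:V_{1-\alpha^2/2}\times V_{1-\beta^2/2}\to
  V_{1-(\alpha+\beta)^2/2}.
\end{equation*}
Question 4 in Section 15 of \cite{Bo92} asks how to write these maps with the operations
of $V$. Driscoll-Spittler \cite[Theorem 4.7]{DS24} gave an answer for $c=24$ and
$\alpha,\beta,\alpha+\beta\notin f^\perp$. It involves three families of operators,
two of which are defined by nested recursions.

We remove both hypotheses and the recursions. Let $\widetilde V$ be the tensor product
of $V$ with the simple Virasoro vertex operator algebra of central charge $24-c$, so
that $\widetilde V=V$ if $c=24$. Put $P_0(s)=1$ and
\begin{equation}\label{eq:P}
  P_n(s)=\sum_{\substack{r\ge1,\ n_1,\dots,n_r>0\\ n_1+\dots+n_r=n}}
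  \frac{(-s)^r(1-s)^{n-r}}{n_1(n_1+n_2)\cdots(n_1+\dots+n_r)}\,L_{n_r}\cdots L_{n_1}.
\end{equation}
Its adjoint $P_n^\dagger(s)$ has $L_{-n_1}\cdots L_{-n_r}$ in place of the last product.
Our main result (Theorems \ref{thm:anyc} and \ref{thm:main}) is the following.

\emph{Let $V$ be self-dual and of CFT-type, with arbitrary central charge. Then
$\g(V)_\alpha\cong\widetilde V_{1-\alpha^2/2}$ for $\alpha\ne0$. For all
$\alpha,\beta\in\hyp$, with $a=(\alpha,f)$ and $b=(\beta,f)$, we have
\begin{equation*}
  \{v,w\}_{\alpha,\beta}=\sum_{i,j,k\ge0}(-1)^iP_k^\dagger\big(\tfrac a{a+b}\big)
  \Big(\big(P_i(-\tfrac ba)v\big)_{(\alpha,\beta)+k-i-j}P_j(-\tfrac ab)w\Big),
\end{equation*}
where a quotient with vanishing denominator is read as $0$.}

Each bracket involves only finitely many modes, so it is not clear how much of $V$ the
brackets remember. We prove two converses (Theorems \ref{thm:converse} and
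\ref{thm:monster}).

\emph{The Virasoro action and the maps $\{\cdot,\cdot\}_{\alpha,\beta}$ with $a=b=1$
determine the vertex operators of $V$.}

\emph{A grading-preserving linear automorphism of $V^\natural$ preserves all the maps
$\{\cdot,\cdot\}_{\alpha,\beta}$ if and only if it belongs to the Monster group $\M$.}

The second statement assumes nothing about the Virasoro action, and its proof uses the
classification of finite simple groups. We also prove it, with $\Aut(V)$ in place of
$\M$, when $c=24$ and $\omega$ lies in the subalgebra generated by $V_1$. We do not
know whether the Virasoro action can be recovered from the brackets for every $V$.

Part of the main result has a counterpart in physics. For $c=24$ and $ab(a+b)\ne0$ the
formula is a chiral version of Mandelstam's light-cone vertex \cite{Ma73}. Erler and
Matsunaga \cite{EM} and Erler \cite{Er24} derive this vertex from the covariant one,
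the latter for any unitary transverse theory with $c=24$. We use two of their ideas:
physical states arise from a change of coordinate, and an isotropic field may be
replaced by a function. The operators $P_k^\dagger(a/(a+b))$ already occur in
\cite{DS24}. The additional Virasoro algebra for $c\ne24$ goes back to Brower
\cite{Br72}. For $V=\R$ our formula describes the gnome Lie algebra by a Virasoro
algebra alone, a description of the kind sought in \cite{BGGN}. The first converse is
motivated by the interpretation of the string vertex as a twist field of weight $3/2$
in \cite{DVV}.

Section 2 fixes the notation. In Section 3 we compute the no-ghost isomorphisms and
extend them to all central charges. Section 4 contains the bracket formula, and the two
converses are proved in Sections 5 and 6.

\section{Physical states and changes of coordinate}
We collect the standard facts that we need. See \cite{Bo92}, \cite{FHL}, \cite{FBZ} and
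\cite{Ju98}.

Throughout, $V$ is a real, self-dual vertex operator algebra of CFT-type with vacuum
$\vac$, conformal vector $\omega$ and central charge $c$. Its form is normalised by
$(\vac,\vac)=1$. The form is symmetric, $L_n$ is adjoint to $L_{-n}$, and $L_1V_1=0$ by
\cite{Li94}. Hence $L_nV_1=0$ for all $n>0$. By the representation theory of
$\mathfrak{sl}_2$, the operator $L_{-1}$ is injective on $V_n$ for $n>0$.

Let $e^2=f^2=0$, $(e,f)=1$ and $\h=\hyp\otimes\R$. The lattice vertex algebra $V_{\hyp}$
is spanned by products of operators $h(-n)$, with $h\in\h$ and $n>0$, applied to
vectors $e^\alpha$. We denote its bimultiplicative cocycle by $\epsilon$. With
$\Gamma_\alpha(z)=Y(e^\alpha,z)$ we have $[h(m),h'(n)]=m\delta_{m+n,0}(h,h')$ and
\begin{equation}\label{eq:comm}
  [h(n),\Gamma_\alpha(z)]=(h,\alpha)z^n\Gamma_\alpha(z),\qquad [L_m,h(n)]=-nh(m+n).
\end{equation}
The \emph{contravariant form} $(\cdot,\cdot)_0$ is the one for which the $e^\alpha$ are
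orthonormal and $h(n)$ is adjoint to $h(-n)$.

Put $\HS=V\otimes V_{\hyp}=\bigoplus_\alpha\HS(\alpha)$. We denote its Virasoro
operators by $L(n)$ and its weight one space by $\HS^1$, and we extend
$(\cdot,\cdot)_0$ to $\HS$ by the form of $V$. This form is non-degenerate on each of
the finite-dimensional spaces $\HS^1(\alpha)$. The invariant form on $\HS$ is
$(x,y)=-(x,\theta y)_0$, where the involution $\theta$ is trivial on $V$, changes the
sign of each $h(n)$ and maps $e^\alpha$ to
$(-1)^{\alpha^2/2}\epsilon(\alpha,-\alpha)e^{-\alpha}$.

Let $\PS^1\subset\HS^1$ be the subspace annihilated by all $L(n)$ with $n>0$. Both forms
have the same radical on $\PS^1$. The quotient by this radical is the \emph{Lie algebra
of physical states} $\g(V)$, with bracket induced by $x_0y$ and invariant form
$(\cdot,\cdot)$. This construction makes sense for every $c$. We have
$\g(V)_0=\HS^1(0)=V_1\oplus\h$, an orthogonal sum, and $h\in\h$ acts on $\g(V)_\alpha$
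by $(h,\alpha)$. As in \cite{Mi23} and \cite{DS24}, let $G_V$ be the group of
isometries of $V$ commuting with all $L_n$. It acts linearly on $\g(V)$.

A series $\rho=t+O(t^2)$ can be written uniquely as
$\rho=\exp(\sum_{j>0}v_jt^{j+1}\partial_t)t$. Put $R(\rho)=\exp(-\sum_{j>0}v_jL_j)$, an
invertible operator on $V$. Let $\omega(t)=Y(\omega,t)$ and let
$\Sch(\rho,t)=\rho'''/\rho'-\frac32(\rho''/\rho')^2$ be the Schwarzian derivative. By
\cite[Sections 6.3, 6.5 and 8.2]{FBZ} we have
\begin{align}
  R(\mu\circ\rho)&=R(\rho)R(\mu),\label{eq:group}\\
  \omega(t)R(\rho)&=R(\rho)\Big(\rho'(t)^2\,\omega(\rho(t))+\frac c{12}\Sch(\rho,t)\Big).
  \label{eq:schwarz}
\end{align}

\section{The no-ghost isomorphisms}
In this section we write the no-ghost isomorphisms in closed form. We then show that
$\g(V)$ does not change when $V$ is replaced by $\widetilde V$.

Take $0\ne\alpha\in\hyp$ and an isotropic $w_\alpha\in\h$ with $(w_\alpha,\alpha)=1$.
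Put $K(n)=w_\alpha(n)$. The subspace $\KS(\alpha)\subset\HS(\alpha)$ annihilated by the
$K(n)$ with $n>0$ is $V\otimes\R[x_1,x_2,\dots]e^\alpha$, where $x_j=K(-j)$. Setting all
$x_j$ equal to $0$ gives the \emph{constant term} $\KS(\alpha)\to V$. We quote the
theorem of Goddard and Thorn in the form of \cite[Section 5]{Bo92} and
\cite[Section 3]{DS24}.

\begin{theorem}[no-ghost theorem]\label{thm:noghost}
  Let $c=24$. For $v\in V_{1-\alpha^2/2}$ there is a unique
  $\xi_\alpha(v)\in\PS^1\cap\KS(\alpha)$ with constant term $v$. The map
  $\eta_\alpha:v\mapsto[\xi_\alpha(v)]$ is an isometry of $V_{1-\alpha^2/2}$ onto
  $\g(V)_\alpha$, equipped with $(\cdot,\cdot)_0$.
\end{theorem}

Give $x_j$ the degree $j$ and define polynomials $d_m$ of degree $m$ by
$\sum_{m\ge0}d_mt^m=(1+\sum_{j>0}x_jt^j)^{-1}$. Put $R_0=1$ and
\begin{equation}\label{eq:R}
  R_n=\sum_{\substack{r\ge1,\ n_1,\dots,n_r>0\\ n_1+\dots+n_r=n}}
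  \frac{d_{n_1}\cdots d_{n_r}}{n_1(n_1+n_2)\cdots(n_1+\dots+n_r)}\,L_{n_r}\cdots L_{n_1},
\end{equation}
where the $L_m$ act on $V$. This is the solution of the recursion
\begin{equation}\label{eq:rec}
  nR_n=\sum_{m=1}^nd_mL_mR_{n-m}.
\end{equation}

\begin{prop}\label{prop:xi}
  Let $c=24$. Then $\xi_\alpha(v)=\sum_{n\ge0}R_n(v\otimes e^\alpha)$.
\end{prop}
\begin{proof}
  Set $x_0=1$ and $x_j=0$ for $j<0$. For $m\ge0$ let $\delta_m$ be the derivation of
  $\R[x_1,x_2,\dots]$ with $\delta_mx_j=jx_{j-m}$. By (\ref{eq:comm}) we have
  $L(m)=L_m+\delta_m$ on $\KS(\alpha)$ for $m>0$, while $\delta_0$ measures the degree.
  The derivation $\sum_{m\ge0}d_m\delta_m$ maps $x_j$ to $j\sum_md_mx_{j-m}=0$, so it
  vanishes. Since $\xi=\xi_\alpha(v)$ is primary, we obtain
  \begin{equation*}
    \delta_0\xi=-\sum_{m>0}d_m\delta_m\xi=\sum_{m>0}d_mL_m\xi.
  \end{equation*}
  Thus the homogeneous components of $\xi$ satisfy (\ref{eq:rec}).
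\end{proof}

If $\alpha^2=0$, then $w_\alpha$ is unique and $\xi_\alpha(v)=v\otimes e^\alpha$,
because $v\in V_1$. We use the same formula to define $\xi_0$ and
$\eta_0:V_1\to\g(V)_0$. If $\alpha^2\ne0$ there are two choices, $f/(\alpha,f)$ and
$e/(\alpha,e)$. From now on we take the first. The second one, with associated maps
$\xi'_\alpha$ and $\eta'_\alpha$, can be reduced to it as follows. For a partition $\mu$
with $\ell(\mu)$ parts, $m_j$ of which equal $j$, let $R_\mu$ be the coefficient of
$\prod_jx_j^{m_j}$ in $R_{|\mu|}$, and put $z_\mu=\prod_jj^{m_j}m_j!$.

\begin{prop}
  Let $c=24$ and $N=1-\alpha^2/2\ne1$. Then $\eta'_\alpha=\eta_\alpha\circ\Theta_N$ with
  $\Theta_N=\sum_\mu z_\mu(1-N)^{-\ell(\mu)}R_\mu^\dagger R_\mu$.
\end{prop}
\begin{proof}
  The two isotropic vectors have inner product $1/(1-N)$. Hence the monomials of types
  $\mu$ and $\nu$ in their modes pair to $\delta_{\mu,\nu}z_\mu(1-N)^{-\ell(\mu)}$. This
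  gives $(\xi_\alpha(u),\xi'_\alpha(v))_0=(u,\Theta_Nv)$, and $\eta_\alpha$ is a
  surjective isometry.
\end{proof}

Now let $c$ be arbitrary and put $\SSp(\alpha)=\sum_{n>0}L(-n)\HS(\alpha)$. The next
lemma is a standard step in the proof of Theorem \ref{thm:noghost}. We include the
argument to show that it does not depend on $c$.

\begin{lemma}\label{lem:split}
  For $\alpha\ne0$ we have $\HS(\alpha)=\KS(\alpha)\oplus\SSp(\alpha)$.
\end{lemma}
\begin{proof}
  Let $\bar K(n)$ be the modes of the isotropic vector having inner product $1$ with
  $w_\alpha$. For a partition $\lambda$ let $\bar K(-\lambda)$ and $L(-\lambda)$ be the
  corresponding ordered products. Then
  $\HS(\alpha)=\bigoplus_\lambda\bar K(-\lambda)\KS(\alpha)$. Order the pairs
  $(|\lambda|,\ell(\lambda))$ lexicographically. For $n>0$ we have
  \begin{equation*}
    L(-n)=L_{-n}\otimes1+\sum_{j\in\Z}K(j)\bar K(-n-j).
  \end{equation*}
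  The term $j=0$ is $\bar K(-n)$ and raises this pair by $(n,1)$. The terms with $j>0$
  raise it by $(n,0)$, and all other terms raise $|\lambda|$ by less than $n$. So
  $L(-\lambda)$ and $\bar K(-\lambda)$ agree on $\KS(\alpha)$ up to lower terms, and
  $\HS(\alpha)=\bigoplus_\lambda L(-\lambda)\KS(\alpha)$. By the
  Poincar\'e--Birkhoff--Witt theorem the summands with $\lambda\ne\emptyset$ add up to
  $\SSp(\alpha)$.
\end{proof}

Let $M$ be the simple Virasoro vertex operator algebra of central charge $24-c$. It is
self-dual and of CFT-type with $M_1=0$, and it equals $\R$ if $c=24$. Put
$\widetilde V=M\otimes V$.

\begin{theorem}\label{thm:anyc}
  The map $x\mapsto\vac\otimes x$ induces an isometric isomorphism of graded Lie
  algebras $\g(V)\to\g(\widetilde V)$.
\end{theorem}
\begin{proof}
  The map $\HS\to M\otimes\HS$ is an isometric homomorphism of vertex algebras and
  intertwines the Virasoro operators of non-negative index. It therefore gives a map
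  $\PS^1\to\g(\widetilde V)$ which preserves brackets and forms. If this map is
  surjective, its kernel is the radical of $\PS^1$ and we are done. In degree $0$ it is
  surjective because $\widetilde V_1=V_1$.

  Let $\alpha\ne0$ and apply Theorem \ref{thm:noghost} to $\widetilde V$. Suppose that
  $\xi=\xi_\alpha(u)$ is orthogonal to $\vac\otimes\PS^1(\alpha)$. We must show that
  $\xi=0$. For $m\in M$ let $\xi[m]\in\HS(\alpha)$ be the contraction of $\xi$ with $m$
  by the form of $M$. Then $\xi[\vac]$ lies in $\KS(\alpha)\cap\HS^1$ and is orthogonal
  to $\PS^1(\alpha)$. Inside $\HS^1(\alpha)$ the spaces $\PS^1(\alpha)$ and
  $\SSp(\alpha)\cap\HS^1$ are each other's orthogonal spaces. Hence
  $\xi[\vac]\in\SSp(\alpha)$, and $\xi[\vac]=0$ by Lemma \ref{lem:split}. As $\xi$ is
  primary, we have
  \begin{equation*}
    \xi[L_{-n}m]=-L(n)\,\xi[m]\qquad(n>0).
  \end{equation*}
  The $L_{-n}$ generate $M$ from $\vac$, so $\xi[m]=0$ for all $m$. The form of $M$ is
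  non-degenerate, and therefore $\xi=0$.
\end{proof}

We identify $\g(V)$ with $\g(\widetilde V)$. For every $c$ we then have
\begin{equation*}
  \g(V)=\h\oplus\bigoplus_{\alpha\in\hyp}\eta_\alpha\big(\widetilde V_{1-\alpha^2/2}\big),
\end{equation*}
and by Proposition \ref{prop:xi} the maps $\eta_\alpha$ commute with $G_V$.

\section{The Lie bracket}
In this section we compute the bracket of $\g(V)$. Fix $\alpha,\beta\in\hyp$ and put
$a=(\alpha,f)$ and $b=(\beta,f)$. We define $\{v,w\}_{\alpha,\beta}$ by
\begin{equation*}
  \epsilon(\alpha,\beta)[\eta_\alpha(v),\eta_\beta(w)]\equiv
  \eta_{\alpha+\beta}\big(\{v,w\}_{\alpha,\beta}\big)\mod\h.
\end{equation*}
For $c=24$ and $ab(a+b)\ne0$ these are the maps studied in \cite{DS24}.

The substitution $x_j=s$ for all $j>0$ turns $d_m$ into $-s(1-s)^{m-1}$ for $m>0$. By
homogeneity, (\ref{eq:P}) and (\ref{eq:R}) give
\begin{equation}\label{eq:subst}
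  R_n\big|_{x_j=s\lambda^j}=\lambda^nP_n(s).
\end{equation}

\begin{lemma}\label{lem:coord}
  We have $\sum_n\lambda^nP_n(s)=R\big(t(1-\lambda t)^{-s}\big)$.
\end{lemma}
\begin{proof}
  Let $\rho=t(1-t)^{-s}$ and $\rho_\lambda(t)=\lambda^{-1}\rho(\lambda t)$. Passing from
  $\rho$ to $\rho_\lambda$ multiplies $v_j$ by $\lambda^j$. So
  $R(\rho_\lambda)=\sum_n\lambda^nX_n$, where $X_n$ lowers weights by $n$ and $X_0=1$.
  Modulo $\varepsilon^2$ we have
  \begin{equation*}
    \rho_{1+\varepsilon}=\rho\circ\big(t+\varepsilon(t-\rho/\rho')\big),\qquad
    t-\rho/\rho'=\sum_{m>0}s(1-s)^{m-1}t^{m+1}.
  \end{equation*}
  Now (\ref{eq:group}) gives $nX_n=-\sum_ms(1-s)^{m-1}L_mX_{n-m}$. This is the
  recursion (\ref{eq:rec}) for $P_n(s)$.
\end{proof}

\begin{lemma}\label{lem:classical}
  Let $Q_1,Q_2,Q_3$ be polynomials in the $f(-j)$ with $j>0$. Then
  \begin{equation*}
    \big(Q_3e^{\alpha+\beta},Y(Q_1e^\alpha,z)Q_2e^\beta\big)_0
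  \end{equation*}
  is obtained from $\epsilon(\alpha,\beta)z^{(\alpha,\beta)}Q_1Q_2Q_3$ by replacing
  $f(-j)$ with $-b(-z)^{-j}$ in $Q_1$, with $-az^{-j}$ in $Q_2$ and with $az^j$ in $Q_3$.
\end{lemma}
\begin{proof}
  Since $f$ is isotropic, each $f(n)$ with $n>0$ annihilates $Q_2e^\beta$ and
  $Q_3e^{\alpha+\beta}$. A factor $f(-j)$ of $Q_1$ contributes the field
  $\partial_z^{j-1}f(z)/(j-1)!$ to a normally ordered product. Its creation part acts on
  the left and gives $0$. Of the remaining modes only $f(0)=b$ survives, and it gives
  $\partial_z^{j-1}(b/z)/(j-1)!=-b(-z)^{-j}$. This reduces the claim to $Q_1=1$. By
  (\ref{eq:comm}), moving a factor $f(-j)$ of $Q_2$ to the left across
  $\Gamma_\alpha(z)$ produces $-az^{-j}$. Moving the adjoint $f(j)$ of a factor of $Q_3$
  to the right produces $az^j$. Finally
  $(e^{\alpha+\beta},\Gamma_\alpha(z)e^\beta)_0=\epsilon(\alpha,\beta)z^{(\alpha,\beta)}$.
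\end{proof}

\begin{theorem}\label{thm:main}
  Let $V$ be a self-dual vertex operator algebra of CFT-type of any central charge. For
  all $\alpha,\beta\in\hyp$, $v\in\widetilde V_{1-\alpha^2/2}$ and
  $w\in\widetilde V_{1-\beta^2/2}$ we have
  \begin{equation}\label{eq:main}
    \{v,w\}_{\alpha,\beta}=\sum_{i,j,k\ge0}(-1)^iP_k^\dagger\big(\tfrac a{a+b}\big)
    \Big(\big(P_i(-\tfrac ba)v\big)_{(\alpha,\beta)+k-i-j}P_j(-\tfrac ab)w\Big).
  \end{equation}
  The sum is finite, and a quotient with vanishing denominator is read as $0$. The
  $\h$-component of $\epsilon(\alpha,\beta)[\eta_\alpha(v),\eta_\beta(w)]$ is
  $\delta_{\alpha+\beta,0}(-1)^{1-\alpha^2/2}(v,w)\alpha$.
\end{theorem}
\begin{proof}
  By Theorem \ref{thm:anyc} we may assume $c=24$. Let $\gamma=\alpha+\beta$ and
  $u\in V_{1-\gamma^2/2}$. Since $\eta_\gamma$ is an isometry with image orthogonal to
  $\h$,
  \begin{equation*}
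    (u,\{v,w\}_{\alpha,\beta})=\epsilon(\alpha,\beta)\operatorname{Res}_z
    \big(\xi_\gamma(u),Y(\xi_\alpha(v),z)\xi_\beta(w)\big)_0.
  \end{equation*}
  All three states involve only the modes of $f$, so Lemma \ref{lem:classical} applies.
  If $a\ne0$, then $x_j=f(-j)/a$ in Proposition \ref{prop:xi}. By (\ref{eq:subst}) the
  state $\xi_\alpha(v)$ is then replaced by $\sum_i(-z)^{-i}P_i(-b/a)v$. If $a=0$, then
  $\alpha^2=0$ and $\xi_\alpha(v)=v\otimes e^\alpha$. The same expression is correct
  with our convention, because $P_i(0)=0$ for $i>0$. Treating $\xi_\beta(w)$ and
  $\xi_\gamma(u)$ in the same way, we find that $(u,\{v,w\}_{\alpha,\beta})$ is the
  residue of
  \begin{equation*}
    \sum_{i,j,k\ge0}(-1)^iz^{(\alpha,\beta)+k-i-j}
    \Big(P_k\big(\tfrac a{a+b}\big)u,\,Y\big(P_i(-\tfrac ba)v,z\big)P_j(-\tfrac ab)w\Big).
  \end{equation*}
  This proves (\ref{eq:main}). The indices $i,j,k$ are bounded by the weights of
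  $v,w,u$.

  Now let $\beta=-\alpha$, $x=\eta_\alpha(v)$ and $y=\eta_{-\alpha}(w)$. For $h\in\h$
  invariance gives $(h,[x,y])=(h,\alpha)(x,y)$, so the $\h$-component of $[x,y]$ is
  $(x,y)\alpha$. As $f$ is isotropic, only the constant terms contribute to $(x,y)$.
  Hence $(x,y)=-(-1)^{\alpha^2/2}\epsilon(\alpha,-\alpha)(v,w)$.
\end{proof}

For $ab(a+b)\ne0$ and $u\in\widetilde V_{1-(\alpha+\beta)^2/2}$, Lemma \ref{lem:coord}
turns (\ref{eq:main}) into
\begin{equation}\label{eq:geom}
  (u,\{v,w\}_{\alpha,\beta})=\big(R(\rho_3)u,Y(R(\rho_1)v,1)R(\rho_2)w\big),
\end{equation}
with $\rho_1=t(1+t)^{b/a}$, $\rho_2=t(1-t)^{a/b}$ and $\rho_3=t(1-t)^{-a/(a+b)}$. These
are Mandelstam's local coordinates at $1$, $0$ and $\infty$. In the cases $a=0$ and
$a+b=0$, excluded in \cite{DS24}, the formula reads
\begin{align}
  \{v,w\}_{nf,\beta}&=v_{nb}w,\label{eq:current}\\
  \{v,w\}_{\alpha,\beta}&=\sum_{i,j\ge0}\frac{(-1)^j}{i!\,j!}
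  (L_1^iv)_{(\alpha,\beta)-i-j}L_1^jw\qquad(a+b=0).\notag
\end{align}

The series $t(1-t)^{-1/2}$ is obtained by substituting $t/(1-t/2)$ into
$t(1-t^2/4)^{-1/2}$. These are flows of $t^2\partial_t$ and $t^3\partial_t$, so
(\ref{eq:group}) gives
\begin{equation}\label{eq:half}
  \sum_kP_k^\dagger(\tfrac12)=\exp(-L_{-2}/8)\exp(-L_{-1}/2).
\end{equation}
For example, let $\alpha=\beta=e-f$ and let $v,w$ be primary of weight $2$. Then
$\{v,w\}_{\alpha,\alpha}$ is the weight $5$ component of
$\exp(-L_{-2}/8)\exp(-L_{-1}/2)Y(v,1)w$. By skew-symmetry this agrees with the example
at the end of \cite{DS24}. (In Theorem 4.7 of that paper the mode index should run over
$\Z$, as it does in the proof.)

\section{Vertex operators from Lie brackets}
In this section we invert Theorem \ref{thm:main}. Let $c=24$ until further notice. For
$v\in V_k$ and $w\in V_l$ put
\begin{equation*}
  v*w=\{v,w\}_{e+(1-k)f,\,e+(1-l)f}\in V_{2(k+l)-3},
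\end{equation*}
and extend $*$ bilinearly to $V$. Here $a=b=1$, so $\rho_1=t+t^2$, $\rho_2=t-t^2$ and
$\rho_3=t(1-t)^{-1/2}$. Define
\begin{equation}\label{eq:Phi}
  \Phi(v,w)=\exp(-L_{-2}/8)\exp(-L_{-1}/2)\,Y(R(\rho_1)v,1)R(\rho_2)w\in\prod_mV_m.
\end{equation}
By (\ref{eq:geom}) and (\ref{eq:half}), its component $\Phi_m(v,w)$ of weight
$m=2(k+l)-3$ is $v*w$. This one component determines all those of odd weight.

\begin{prop}\label{prop:inv}
  For $v\in V_k$, $w\in V_l$ and $0\ne n\in\Z$ we have
  \begin{equation*}
    \Phi_{2(k+l-n)-3}(v,w)=\frac{(-4)^n}{n}
    \Big(L_{2n}(v*w)-2(L_nv)*w-2(-1)^nv*L_nw\Big).
  \end{equation*}
\end{prop}
\begin{proof}
  Take $u\in V$ and put $u'=R(\rho_3)u$, $v'=R(\rho_1)v$ and $w'=R(\rho_2)w$. Write
  $\phi=\phi(u,v,w)=(u,\Phi(v,w))=(u',Y(v',1)w')$. By the rationality and associativity
  of products \cite{FHL}, the three series
  \begin{gather*}
    (u',Y(\omega(t-1)v',1)w'),\qquad(u',Y(v',1)\omega(t)w'),\\
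    (u',\omega(t)Y(v',1)w')=t^{-4}(\omega(t^{-1})u',Y(v',1)w')
  \end{gather*}
  are the expansions at $1$, $0$ and $\infty$ of a rational function $F(t)$ with no
  other poles. Put $y=t(t-1)$, so that $\Sch(y,t)=-6(2t-1)^{-2}$, and consider
  \begin{equation*}
    \hat F=\frac{F-2\Sch(y,t)\phi}{(2t-1)^2}.
  \end{equation*}
  We have $y=\rho_1(t-1)=-\rho_2(t)=\sigma^{-2}$ with $\sigma=\rho_3(1/t)$. Hence
  (\ref{eq:schwarz}) with $c=24$ gives the expansions
  \begin{align*}
    \hat F&=\sum_my^{-m-2}\phi(u,L_mv,w)&&\text{at }t=1,\\
    \hat F&=\sum_m(-1)^my^{-m-2}\phi(u,v,L_mw)&&\text{at }t=0,\\
    \hat F&=\tfrac14\sum_m\sigma^{4-m}\phi(L_mu,v,w)+\tfrac34\sigma^4\phi&&\text{at }t=\infty.
  \end{align*}
  The last line also uses the chain rule for the Schwarzian derivative and
  $\Sch(\sigma^{-2},\sigma)=-\frac32\sigma^{-2}$. For any $n\in\Z$ the residues of
  $y^{n+1}\hat F\,dy$ at these three points therefore add up to $-C_n$, where
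  \begin{equation*}
    C_n=\tfrac12\phi(L_{-2n}u,v,w)-\phi(u,L_nv,w)-(-1)^n\phi(u,v,L_nw)
    +\tfrac32\delta_{n,0}\phi.
  \end{equation*}
  The only other possible pole is $t=\frac12$. With $x=t-\frac12$ we have
  $y=x^2-\frac14$ and $\hat F\,dy=(\frac12Fx^{-1}+\frac32\phi x^{-3})\,dx$. The residue
  theorem gives
  \begin{equation*}
    C_n=(-\tfrac14)^n\big(-\tfrac18F(\tfrac12)+\tfrac32(n+1)\phi\big)
    =(-\tfrac14)^n\big(C_0+\tfrac32n\phi\big).
  \end{equation*}
  Now fix $n\ne0$ and let $u$ have weight $2(k+l-n)-3$. Then $C_0=-n\phi$, so
  $\phi=2(-4)^nC_n/n$. For this weight of $u$ each term of $C_n$ is given by a product
  $*$, namely
  \begin{equation*}
    C_n=\big(u,\tfrac12L_{2n}(v*w)-(L_nv)*w-(-1)^nv*L_nw\big).\qedhere
  \end{equation*}
\end{proof}

\begin{theorem}\label{thm:converse}
  Let $V$ and $V'$ be self-dual vertex operator algebras of CFT-type, of any central
  charge, and let $g:V\to V'$ be a linear isomorphism commuting with all $L_n$. If
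  $1\otimes g:\widetilde V\to\widetilde V'$ preserves $*$, then $g$ is an isomorphism of
  vertex operator algebras. In particular, an element of $G_V$ preserves the bracket of
  $\g(V)$ if and only if it lies in $\Aut(V)$.
\end{theorem}
\begin{proof}
  We may replace $g$ by $1\otimes g$ and assume $c=24$. Identifying $V'$ with $V$, we
  obtain two vertex operators $Y$ and $Y'$ on one Virasoro module, with the same product
  $*$. Put $Z=Y-Y'$ and $\Delta(v,w)=\exp(-L_{-1}/2)Z(v,1)w$.

  By Proposition \ref{prop:inv} the maps (\ref{eq:Phi}) for $Y$ and $Y'$ have the same
  components of odd weight. The operator $\exp(L_{-2}/8)$ preserves the parity of
  weights, and the $R(\rho_i)$ are invertible. So $\Delta(v,w)$ has only components of
  even weight, for all $v,w\in V$. In the identity
  \begin{equation*}
    L_{-1}\Delta(v,w)=\Delta(L_{-1}v,w)+\Delta(v,L_{-1}w)
  \end{equation*}
  the left side is odd and the right side is even, so both vanish. As $L_{-1}$ is
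  injective in positive weights, $\Delta(v,w)\in V_0$, and hence $Z(v,1)w\in V_0$. The
  commutator formula gives
  \begin{equation*}
    L_{-2}Z(v,1)w=Z(v,1)L_{-2}w+\sum_{j\ge0}(-1)^jZ(L_{j-1}v,1)w.
  \end{equation*}
  Here the left side lies in $V_2$ and the right side in $V_0$. Since $L_2L_{-2}=12$ on
  $V_0$, we conclude that $Z(v,1)w=0$. By homogeneity $Y=Y'$. The vacua then agree, and
  so do the conformal vectors $L_{-2}\vac$. The last assertion follows because the
  $\eta_\alpha$ commute with $G_V$.
\end{proof}

Sometimes the brackets also determine the Virasoro action. By \cite{DM04}, the next
result applies to the real forms of all strongly rational, holomorphic vertex operator
algebras with $c=24$ and $V_1\ne0$.

\begin{prop}
  Let $c=24$ and suppose that $\omega$ lies in the subalgebra $U$ generated by $V_1$.
  Then every grading-preserving linear automorphism $g$ of $V$ which preserves all
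  $\{\cdot,\cdot\}_{\alpha,\beta}$ lies in $\Aut(V)$.
\end{prop}
\begin{proof}
  By (\ref{eq:current}) with $b=1$ we have $gu_ng^{-1}=(gu)_n$ for $u\in V_1$. Since
  $u=u_{-1}\vac$, we get $g\vac=\vac$, and the same relation follows for all $u\in U$.
  For $u\in V_1$ we have $L_{-1}u=u_{-2}\vac$, $L_0u=u$ and $L_mu=0$ for $m>0$. Hence
  $y=g\omega-\omega$ satisfies $y_nu=0$ for $n\ge0$. So $Y(y,z)$ commutes with the fields
  of $U$, and $2y=\omega_1y=0$. Thus $g$ commutes with all $L_n$, and Theorem
  \ref{thm:converse} applies.
\end{proof}

\section{The Monster group}
In this section $V=V^\natural$ is the real Moonshine module. Its form is positive
definite and $V_1=0$. The space $V_2$ has dimension $d=196884$ and is the sum of
$\R\omega$ and an absolutely irreducible $\M$-module \cite{FLM}. Let $G\supset\M$ be the
group of all grading-preserving linear automorphisms of $V$ that preserve every map
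$\{\cdot,\cdot\}_{\alpha,\beta}$. We let $G$ act on $\m=\g(V)$ through the
$\eta_\alpha$, and trivially on $\h$.

\begin{lemma}\label{lem:G}
  Every $g\in G$ is an isometry, acts as an automorphism of $\m$ and fixes $\vac$.
\end{lemma}
\begin{proof}
  Let $\alpha\ne0$, $x\in\m_\alpha$ and $y\in\m_{-\alpha}$. Choose $0\ne z\in\m_\beta$
  with $\beta\ne\pm\alpha$ and $(\alpha,\beta)\ne0$. Then
  \begin{equation*}
    (x,y)(\alpha,\beta)z=[[x,y],z]=[x,[y,z]]-[y,[x,z]],
  \end{equation*}
  and $g$ preserves each bracket on the right. Hence $(gx,gy)=(x,y)$. This proves the
  first two claims and shows that $g\vac=\pm\vac$.

  For $w\in V_3$, formula (\ref{eq:main}) gives
  $\vac*w=\sum_kP_k^\dagger(\frac12)P_k(-1)w=w-\frac12L_{-1}L_1w$. The term $k=2$
  vanishes because $V_1=0$, and the term $k=3$ vanishes by (\ref{eq:half}). The operator
  $w\mapsto\vac*w$ on $V_3$ thus has trace $\dim V_3-2\dim V_2\ne0$. If $g\vac=-\vac$, it
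  would be conjugate to its negative.
\end{proof}

Write $\m_{(m,n)}=\m_{me-nf}\cong V_{1+mn}$ and $E=\eta_{e+f}(\vac)$. Jurisich
\cite{Ju98} proved that $\bigoplus_{m,n>0}\m_{(m,n)}$ is the free Lie algebra on the
direct sum of the spaces $(\operatorname{ad}E)^l\m_{(1,j)}\cong V_{j+1}$ with
$0\le l<j$. By Lemma \ref{lem:G} this description is $G$-equivariant. For $g\in G$ put
$c_g(n)=\tr(g|V_{n+1})$ and $T_g(q)=\sum_nc_g(n)q^n$. Taking traces on the enveloping
algebra, which is a tensor algebra, we get
\begin{equation*}
  \exp\Big(-\sum_{k,m,n>0}\frac{c_{g^k}(mn)}kp^{mk}q^{nk}\Big)
  =1-\sum_{m,n>0}c_g(m+n-1)p^mq^n=\frac{T_g(p)-T_g(q)}{p^{-1}-q^{-1}}.
\end{equation*}
This is Borcherds' twisted denominator identity, now for all $g\in G$. It says that
$T_g$ is replicable with $k$-th replicate $T_{g^k}$. Since $|c_g(n)|\le\dim V_{n+1}$,
the series $T_g$ is holomorphic in $\tau$ on the upper half-plane, where
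$q=\exp(2\pi i\tau)$. We use two known consequences.
\begin{enumerate}
  \item[(a)] For $n=4$ and $n>5$ the number $c_g(n)$ is a universal polynomial in the
  $c_g(i)$ and $c_{g^2}(i)$ with $i<n$ \cite[Section 9]{Bo92}.
  \item[(b)] If $g$ has finite order, the replicates of $T_g$ are periodic in $k$ and
  have algebraic integer coefficients. By Carnahan's extension \cite{Ca10} of the
  theorem of Cummins and Gannon \cite{CG97}, either $T_g=q^{-1}+\zeta q$ with
  $|\zeta|\le1$, or $T_g$ is a Hauptmodul for a discrete group
  $\Gamma\subset\SL_2(\R)$ containing a principal congruence subgroup.
\end{enumerate}

\begin{lemma}\label{lem:gap}
  If $1\ne g\in G$ has finite order, then $|\tr(g|V_2)|<10^4$.
\end{lemma}
\begin{proof}
  Assume $|c_g(1)|\ge10^4$. Then $T_g$ is a Hauptmodul for its invariance group $\Gamma$,
  in which the stabiliser of $\infty$ acts by the integral translations. Suppose that
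  all non-zero lower left entries $C$ of elements of $\Gamma$ satisfy $C^2\ge2$. Then two
  points with imaginary part greater than $1/\sqrt2$ are equivalent only by a
  translation, so $T_g$ is univalent for $0<|q|<\exp(-\sqrt2\pi)$. The area theorem gives
  $|c_g(1)|\le\exp(2\sqrt2\pi)<10^4$, a contradiction.

  So some $\gamma\in\Gamma$ has $0<C^2<2$. Put
  $A=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
  $B=\gamma A\gamma^{-1}$. The unipotent matrix $B$ has lower left entry $-C^2$, and a
  power of it lies in $\SL_2(\Z)$. Hence $C^2$ is rational. The product $AB$ has trace
  $2-C^2\in(0,2)$, so it is elliptic and of finite order. Its trace is therefore an
  algebraic integer, and $C^2=1$.

  Let $r=\gamma(\infty)$. Conjugation by the translation by $r$ fixes $A$ and turns $B$
  into $\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$. These two matrices
  generate $\SL_2(\Z)$. So $T_g(\tau+r)$ is invariant under $\SL_2(\Z)$, and it equals
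  $\zeta(j(\tau)-744)$ with $\zeta=\exp(-2\pi ir)$. This means that
  $\tr(g|V_N)=\zeta^N\dim V_N$ for all $N$. As $g$ is a real isometry, $\zeta=\pm1$ and
  $g=\zeta^{L_0}$. By Jurisich's theorem $0\ne V_2*V_2\subset V_5$, so
  $(-1)^{L_0}\notin G$. Thus $g=1$.
\end{proof}

\begin{theorem}\label{thm:monster}
  A grading-preserving linear automorphism of $V^\natural$ preserves all the maps
  $\{\cdot,\cdot\}_{\alpha,\beta}$ if and only if it belongs to $\M$.
\end{theorem}
\begin{proof}
  By Lemma \ref{lem:G} the group $G$ is a closed subgroup of
  $\prod_N\operatorname O(V_N)$. By (a) and induction, an element acting trivially on
  $V_2\oplus V_3\oplus V_4\oplus V_6$ has $T_g=j-744$ and is the identity. So $G$ is a
  compact Lie group. If it had positive dimension, it would contain elements of finite
  order different from $1$ and arbitrarily close to $1$, contradicting Lemma
  \ref{lem:gap}. Hence $G$ is finite. The same lemma shows that $G$ acts faithfully on
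  $V_2$. It also shows that the centraliser of $\M$ in $G$ is trivial, because its
  elements act by signs on the two summands of $V_2$.

  We use the following properties of $\M$ \cite{ATLAS}. It has no proper subgroup of
  index at most $d+1$, and its Schur multiplier and outer automorphism group are
  trivial. Its non-trivial representations have degree at least $196883$ over $\C$, and
  at least $196882$ over any field \cite{GS94}.

  Let $N$ be a minimal normal subgroup of $G$. If $N$ were abelian, $\M$ would permute
  its at most $d$ weight spaces in $V_2\otimes\C$. It would fix each of them and
  centralise $N$, which is impossible. So $N$ is a product of isomorphic non-abelian
  simple groups. There are at most $d$ factors, since finite abelian subgroups of
  $\operatorname{GL}_d(\C)$ have rank at most $d$. Thus $\M$ normalises each factor and
  acts non-trivially on one of them, say $S$. The outer automorphism group of $S$ is
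  solvable, so $\M$ embeds in $S$.

  We apply the classification of finite simple groups to
  $S\subset\operatorname{GL}_d(\C)$. If $S$ were alternating, its degree would be at most
  $d+1$, which is too small to contain $\M$. Exceptional groups of Lie type have
  projective representations of degree at most $248$ in their own characteristic, so they
  do not contain $\M$. A classical group containing $\M$ has a natural module of
  dimension at least $196882$. By the bounds of Landazuri and Seitz \cite{LS74} it has no
  non-trivial complex representation of degree at most $d$. Hence $S$ is sporadic, and
  $S\cong\M$ by comparison of orders.

  Now $V_2\otimes\C$ is a sum of two inequivalent irreducible $S$-modules, so the
  centraliser $C_G(S)$ is abelian. Therefore $N=S$ and $G=S\times C_G(S)$. The perfect
  subgroup $\M$ lies in $S$ and so equals $S$. Its centraliser is trivial, and hence
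  $G=\M$.
\end{proof}

\end{document}
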